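# A closed-form proof that ℍⁿ/ℤⁿ⁻² is not scalar curvature rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Hu, Liu and Shi proved that $\mathbb H^n/\mathbb Z^{n-2}$ has a non-hyperbolic, compactly supported deformation with scalar curvature at least $-n(n-1)$. Their proof uses the Brendle–Marques–Neves gluing theorem. We give such a deformation by one explicit formula, for which $R+n(n-1)$ is a sum of two visibly nonnegative terms. The same formula works for every translation lattice of rank $1\le k\le n-2$. We also give a short proof of their companion rigidity theorem that uses neither Ricci flow nor a positive mass theorem.

## 1. Introduction

Let $n\ge3$, $1\le k\le n-2$ and $d=n-k-1$. A lattice $\Lambda\subset\mathbb R^k$ acts on the upper half-space $\mathbb H^n$ by horizontal translations. Writing $T=\mathbb R^k/\Lambda$, the quotient is

$$Z=\mathbb H^n/\Lambda=\{(x,z)\in\mathbb R^d\times\mathbb R: z>0\}\times T,\qquad g_Z=z^{-2}\big(|dx|^2+dz^2+g_T\big).$$

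The manifold $\mathbb H^n/\mathbb Z^{n-2}$ of [11] is the case $k=n-2$, $\Lambda=2\pi\mathbb Z^{n-2}$. We write $R$ for scalar curvature and $H$ for mean curvature with respect to the outward normal.

### Previous results

As a generalization of Min-Oo's rigidity theorem [16], Gromov [9, §3] stated that parabolic quotients of $\mathbb H^n$ have no nontrivial compactly supported deformations with $R\ge-n(n-1)$. Here a deformation may change the topology of a compact region.

The main theorem of Hao, Hu, Liu and Shi [11, Theorem 1.2] disproves this for $\mathbb H^n/\mathbb Z^{n-2}$, for every $n\ge3$. Their proof has four parts:

1. estimates along the boundary of a tube $D^2\times T^{n-2}$;
2. construction of a fill-in with larger mean curvature;
3. a deformation of the exterior that creates surplus scalar curvature;
4. the gluing theorem of Brendle, Marques and Neves [3, Theorem 5], which uses this surplus to smooth the corner.

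I know of no other proof in the literature. Lu [14] recently disproved a hyperbolic ball–torus comparison statement, which concerns compact manifolds with boundary.

Hao, Hu, Liu and Shi also proved that rigidity holds for $n\le7$ if the torus stays incompressible [11, Theorem 1.4]. That proof goes through a positive mass theorem, Ricci flow on a noncompact manifold, and asymptotic expansions for the Yamabe equation.

### What is new

**Theorem A.** *For every $n\ge3$ and every lattice $\Lambda$ of rank $1\le k\le n-2$, there are a complete smooth Riemannian manifold $(M^n,g)$ and compact domains $K\subset M$, $K'\subset Z$ such that:*

1. *$M\setminus K$ is isometric to $Z\setminus K'$.*
2. *$R_g\ge-n(n-1)$, with strict inequality on the interior of $K$. In particular, $g$ is not hyperbolic.*
3. *$M$ is diffeomorphic to $\mathbb R^2\times S^d\times T^{k-1}$. For $k=n-2$, it is therefore diffeomorphic to $Z$.*

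The case $k=n-2$ contains [11, Theorem 1.2 and Remark 1.3(3)]. For the lattice considered there, the metric is

$$g=\frac1{(3+r\cos\theta)^2}\Big(\frac{dr^2}{U}+U\,dy^2+r^2d\theta^2+g_{T^{n-3}}\Big),\qquad 
U=\begin{cases}1-\dfrac1r\exp\Big(3n\,\dfrac{1-r}{2-r}\Big),&1\le r<2,\\[2mm] 1,&r\ge2,\end{cases}$$

on the region $3+r\cos\theta>0$, where $y$ has period $4\pi/(3n+1)$.

The proof is entirely in Section 2. It uses only the textbook formulas for the scalar curvature of warped products and conformal changes. It needs no gluing theorem, no estimates, and no parameter chosen sufficiently large or small. Section 3 recovers the by-products of the construction in [11] from the same computation. Section 4, which is independent of Sections 2 and 3, proves the rigidity theorem in all ranks $1\le k\le n-2$. The positive mass and splitting theorems of [11] are neither used nor reproved.

### Sources of the ideas

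The underlying surgery, which makes one circle of $T$ contractible, is that of [11]. The ansatz $dr^2/U+U\,dy^2+r^2g_{S^d}$ is that of the Kaluza–Klein bubbles of Witten [19] and Brill–Horowitz [4]; see also [6, §2]. The new observation is that dividing such a bubble by $z^2$ turns the hyperbolic curvature bound into a consequence of the convexity of one function of one variable. This is identity (4) below.

## 2. Proof of Theorem A

Suppose first that $T$ is a Riemannian product $(\mathbb R/\ell\mathbb Z)\times T'$, as it is in [11]. Let $y$ be the coordinate on the circle. Dilations are isometries of $\mathbb H^n$, so rescaling $\Lambda$ does not change $Z$ up to isometry. We may therefore assume

$$\ell=4\pi/c,\qquad c=3n+d.$$

Use Euclidean polar coordinates $(x,z)=(0,3)+r\xi$, with $\xi\in S^d$, and let $\omega$ be the last coordinate of $\xi$. Then

$$z=3+r\omega,\qquad g_Z=z^{-2}\big(dr^2+dy^2+r^2g_{S^d}+g_{T'}\big).\tag{1}$$

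### The metric

Let $\varphi(r)=\exp\big(3-\frac3{2-r}\big)$ for $r<2$, and $\varphi(r)=0$ for $r\ge2$. This function is smooth and nonincreasing, and

$$\varphi(1)=1,\qquad\varphi'(1)=-3,\qquad \varphi''=\frac{6r-3}{(2-r)^4}\,\varphi>0\quad\text{on }[1,2).$$

Put $f=\varphi^n$ and $U=1-r^{-d}f$. Then $U(1)=0$ and $U'(1)=c$. Also $U>0$ for $r>1$, and $U=1$ for $r\ge2$. For $r>1$, with $z=3+r\omega$ as before, define

$$g_B=\frac{dr^2}U+U\,dy^2,\qquad \hat g=g_B+r^2g_{S^d}+g_{T'},\qquad g=z^{-2}\hat g.\tag{2}$$

### Smoothness

The $y$-circle closes up smoothly at $r=1$. To check this, put $r=1+s^2$ and $\alpha=2\pi y/\ell=cy/2$, and regard $(s,\alpha)$ as polar coordinates on a plane $B=\mathbb R^2$. We have $U=s^2V$, where $V$ is a smooth positive function of $s^2$ with $V(0)=c$. Hence

$$g_B=\frac{4V}{c^2}\,(ds^2+s^2d\alpha^2)+\frac{4(c^2-V^2)}{c^2Vs^2}\,(s\,ds)^2 .$$

Both coefficients are smooth functions of $s^2$, and $s\,ds$ is a smooth 1-form vanishing at the origin. So $g_B$ is a smooth metric on $B$, and $r$ is a smooth function on $B$. Thus $g$ is a smooth metric on

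$$M=\{z>0\}\subset B\times S^d\times T'.$$

### The end

Since $z\ge1$ where $r\le2$, the whole compact set $K=\{r\le2\}\cong D^2\times S^d\times T'$ lies in $M$. For the same reason, $K'=\{r\le2\}\subset Z$ is compact. For $r\ge2$ the metrics (1) and (2) coincide, which proves assertion 1.

A divergent curve in $M$ is eventually a divergent curve in $Z$, so it has infinite length. Hence $M$ is complete.

The Euclidean ball $\{r\le2\}$ in the $(x,z)$ half-space is also a hyperbolic ball, so its exterior is a collar. Thus $M$ is $K$ with an open collar attached, which proves assertion 3.

### Scalar curvature

On $B$ we have $R_{g_B}=-U''$, $|\nabla r|^2=U$ and $\Delta r=U'$. The warped product formula [2, §9.J] gives

$$R_{\hat g}=-U''-\frac{2d}{r}\,U'+\frac{d(d-1)}{r^2}(1-U)=r^{-d}\big(r^d(1-U)\big)''=r^{-d}f''.$$

On $S^d$ we have $|\nabla\omega|^2=1-\omega^2$ and $\Delta\omega=-d\cdot\omega$. Therefore

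$$|\nabla z|_{\hat g}^2=U\omega^2+1-\omega^2=1-r^{-d}f\omega^2,\qquad 
\Delta_{\hat g}z=\Big(r^{-d}(r^dU)'-\frac dr\Big)\omega=-r^{-d}f'\omega .$$

The conformal change formula [2, §1.J] reads

$$R_g=z^2R_{\hat g}+2(n-1)\,z\,\Delta_{\hat g}z-n(n-1)|\nabla z|^2_{\hat g}.$$

Substituting, we obtain

$$r^d\big(R_g+n(n-1)\big)=z^2f''-2(n-1)z\omega f'+n(n-1)\omega^2f.\tag{3}$$

So far the computation holds for any $f$. For $f=\varphi^n$ we have $f'=n\varphi^{n-1}\varphi'$ and $f''=n\varphi^{n-1}\varphi''+n(n-1)\varphi^{n-2}(\varphi')^2$. Then (3) becomes

$$\boxed{\;R_g+n(n-1)=\frac{n\,\varphi^{n-2}}{r^d}\Big[z^2\varphi\,\varphi''+(n-1)\big(z\varphi'-\omega\varphi\big)^2\Big].\;}\tag{4}$$

By continuity, (4) also holds at $r=1$. Its right side is positive for $1\le r<2$ and zero for $r\ge2$. This proves assertion 2, and completes the proof of [11, Theorem 1.2].

### Other lattices

For general $\Lambda$, choose a basis $v_1,\dots,v_k$. Rotate and dilate so that $v_1=(\ell,0)$ in coordinates $(y,w)\in\mathbb R\times\mathbb R^{k-1}$. Carry out the construction with $\mathbb R^{k-1}$ in place of $T'$.

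The vectors $v_2,\dots,v_k$ act isometrically, rotating $B$ and translating $\mathbb R^{k-1}$ by a lattice. This action is free and proper, and it is cocompact on $\{r\le2\}$. So the quotient satisfies assertions 1 and 2. A linear shear $(y,w)\mapsto(y-L(w),w)$ removes the rotations and gives assertion 3. ∎

**Remark.** The Horowitz–Myers metric [12] explains the exponent $n$. It corresponds to $d=0$, $\omega=-1$ and $\varphi=z$, for which $U=1-z^n$ and both terms in (4) vanish.

## 3. Complements

In this section $T=(\mathbb R/\ell\mathbb Z)\times T'$.

**Cusps** (compare [11, §2.4.1]). In the normalization of Section 2, the deformation is supported in $|x|\le2$. It can therefore be performed in the quotient of $Z$ by any lattice of $x$-translations whose nonzero vectors are longer than $4$. This gives non-rigid cusps $\mathbb H^n/\mathbb Z^{n-1}$.

For the next two statements, let $\ell$ be arbitrary. Let $D$ be a closed ball in the $(x,z)$ half-space, with Euclidean radius $b$ and Euclidean centre at height $a>b$. Use polar coordinates about this centre, so that $z=a+r\omega$. Identities (3) and (4) are unchanged. The circle closes up smoothly at $r=r_0$ whenever $U(r_0)=0$ and $U'(r_0)=4\pi/\ell$.

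**Thin tubes.** *In Theorem A one can take $K'=D\times T$ whenever $4\pi b>(\sqrt d+\sqrt n)^2\ell$.*

A ball of hyperbolic radius $\varrho$, with hyperbolic centre at height $z_0$, has $b=z_0\sinh\varrho$. So every radius $\varrho>0$ works above an explicit height.

*Proof.* Put $r_0=b\sqrt d/(\sqrt d+\sqrt n)$. Then

$$\frac d{r_0}+\frac n{b-r_0}=\frac{(\sqrt d+\sqrt n)^2}b<\frac{4\pi}\ell .$$

Hence $d/r_0+n/\tau=4\pi/\ell$ for some $\tau\in(0,b-r_0)$.

Choose a smooth weight $\eta$, positive on $[r_0,b)$ and zero on $[b,\infty)$, for which the weighted mean of $t-r_0$ over $[r_0,b]$ is $\tau$. Set $\varphi(r)=\int_r^\infty(t-r)\eta(t)\,dt$, and scale $\eta$ so that $\varphi(r_0)^n=r_0^d$. Then $\varphi''=\eta$, $U(r_0)=0$ and $U'(r_0)=d/r_0+n/\tau=4\pi/\ell$. The proof in Section 2 now applies. ∎

**Fill-ins** (compare [11, Remark 1.3(2)]). *If $D$ has fixed hyperbolic radius and is high enough, then $\partial D\times T$ bounds a compact manifold with $R\ge-n(n-1)$ and with strictly larger boundary mean curvature than $D\times T$.*

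*Proof.* By dilation, it suffices to fix $D$ and treat all small $\ell$. Let $r_0=b/2$ and $\lambda\ge2(n-1)/(a-b)$. On $[r_0,b]$ take $f=C(e^{-\lambda r}-e^{-\lambda b})$, with $C$ chosen so that $f(r_0)=r_0^d$. Since $f\ge0$, $f''=\lambda|f'|$ and $z\ge a-b$, the right side of (3) is nonnegative.

The required period $\ell=4\pi/U'(r_0)$ is continuous in $\lambda$ and tends to $0$ as $\lambda\to\infty$, so all small $\ell$ occur. Since $U(b)=1$, the boundary metric is unchanged. The boundary mean curvature is $z\big(d/b+U'(b)/2\big)-(n-1)\omega$. It exceeds the hyperbolic value by $zU'(b)/2>0$. ∎

## 4. Rigidity when the torus stays incompressible

**Theorem B.** *Let $3\le n\le7$ and $1\le k\le n-2$. Let $(M^n,g)$ be complete and connected, with $R_g\ge-n(n-1)$. Let $F:Z\setminus K'\to M\setminus K$ be an isometry, where $K$ and $K'$ are compact. Suppose that for a fibre $\{p\}\times T$ in the end of $Z$, the map $F:\{p\}\times T\to M$ is $\pi_1$-injective. Then $M$ is isometric to $Z$.*

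"In the end" means that the fibre can be moved to infinity through fibres disjoint from $K'$. This is how the hypothesis is used in the proof of [11, Theorem 1.4], which is the case $k=n-2$.

The proof uses the following standard results.

**(a) Existence of $\mu$-bubbles** ([10, §5.1]; [17, §4, in particular Lemma 4.2]). Let $X^n$, $n\le7$, be a compact connected oriented Riemannian manifold with $\partial X=\partial_-X\sqcup\partial_+X$, both parts nonempty. Let $h\in C^\infty(X)$ satisfy $H>\pm h$ on $\partial_\pm X$. Then there is a smooth closed oriented hypersurface $\Sigma$, homologous to $\partial_+X$, with mean curvature $h$ and

$$\int_\Sigma|\nabla\psi|^2\ge\int_\Sigma\big(\mathrm{Ric}(\nu,\nu)+|A|^2+\partial_\nu h\big)\psi^2\qquad\text{for all }\psi\in C^\infty(\Sigma).$$

Here $\nu$ is the unit normal and $A$ is the second fundamental form.

**(b) Schoen–Yau** [18]. A closed oriented manifold of dimension $m\le7$ with a map of nonzero degree to $T^m$ has no metric of positive scalar curvature.

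**(c) DeTurck–Kazdan** [7]. Einstein metrics in dimension at least $3$ are real analytic in harmonic coordinates.

Closing up the horizontal directions follows [1, 11], and the covering argument follows [5, 11]. Perturbing along the Ricci tensor is Bourguignon's idea; see [13]. The simplification is to make that perturbation on a compact band, where one linear Dirichlet problem replaces all the analysis at infinity.

### Step 1. A compact band

Choose a box $P=[-a,a]^d\times[z_0,z_1]$, with $z_0>0$, such that $K'$ lies in the interior of $P\times T$. Put $N=Z\setminus(P\times T)$ and $Q=M\setminus F(N)$. The set $Q$ is closed and lies within bounded distance of $K$, so it is compact. It is a connected manifold with corners that agrees with $P\times T$ near its boundary.

Glue the faces $x_i=\pm a$ of $Q$ by translation, for $i=1,\dots,d$. The result is a compact connected Riemannian manifold $W$, hyperbolic near its boundary. The boundary consists of two $(n-1)$-tori, $\partial_+=\{z=z_0\}$ and $\partial_-=\{z=z_1\}$, and $H=\pm(n-1)$ on $\partial_\pm$.

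*The torus $\partial_+$ is $\pi_1$-injective in $W$.* Let $Q_i$ be the result of the first $i$ gluings, and let $S_i\simeq T^{k+i}$ be its bottom face $\{z=z_0\}$. By hypothesis, $S_0$ is $\pi_1$-injective in $Q_0=Q$.

Suppose that $S_i$ is $\pi_1$-injective in $Q_i$. Then so are the two faces $x_{i+1}=\pm a$, since each deformation retracts onto a torus that is also a deformation retract of $S_i$. Thus $\pi_1Q_{i+1}$ is an HNN extension of $\pi_1Q_i$, and so $\pi_1Q_i$ injects into it [15, Theorem IV.2.1].

A loop in $S_{i+1}$ that is contractible in $Q_{i+1}$ has intersection number zero with the glued face. It therefore comes from $\pi_1S_i$, and so it is trivial. The claim follows by induction.

### Step 2. Strict inequalities are impossible

*No metric on $W$ has $R>-n(n-1)$ everywhere and $H>\pm(n-1)$ on $\partial_\pm$.*

Suppose there is one, and choose $\varepsilon>0$ with $R+n(n-1)>\varepsilon^2$. Let $\widehat W$ be the cover corresponding to $\pi_1(\partial_+)$. The torus $\partial_+$ lifts to a boundary component $S$, and $\pi_1S\to\pi_1\widehat W$ is an isomorphism. In particular, $\widehat W$ is orientable. Since $S$ is aspherical, there is a map $j:\widehat W\to S$ whose restriction to $S$ has degree one. On all of $\partial\widehat W$ we have $H>-(n-1)$.

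Choose a compact connected domain $X\subset\widehat W$ with smooth boundary, rounding corners if necessary, that contains all points within distance $\pi/\varepsilon+2$ of $S$. Put $\partial_+X=S$ and $\partial_-X=\partial X\setminus S$. The latter is nonempty because $j_*[S]\ne0$.

Smoothing a truncated distance function gives $\rho:X\to[0,\pi/\varepsilon]$ with $|\nabla\rho|\le1$, with $\rho=0$ on $S$, and with $\rho=\pi/\varepsilon$ at distance at least $\pi/\varepsilon+1$ from $S$. At each point of $\partial_-X$, either $H>-(n-1)$ or $\rho=\pi/\varepsilon$. So for $\sigma<1$ close enough to $1$, the function

$$h=n-1+\varepsilon\tan(\sigma\varepsilon\rho/2)$$

satisfies $H>\pm h$ on $\partial_\pm X$. Moreover,

$$2|\nabla h|\le\varepsilon^2+(h-n+1)^2,\qquad \tfrac n{n-1}h^2\ge n(n-1)+(h-n+1)^2.$$

Take $\Sigma$ from (a). The Gauss equation gives $2\,\mathrm{Ric}(\nu,\nu)+2|A|^2=R-R_\Sigma+h^2+|A|^2$, and $|A|^2\ge h^2/(n-1)$. Hence, for $\psi\not\equiv0$,

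$$\int_\Sigma\big(2|\nabla\psi|^2+R_\Sigma\psi^2\big)\ge\int_\Sigma\Big(R+\tfrac n{n-1}h^2-2|\nabla h|\Big)\psi^2>0.$$

If $n=3$, Gauss–Bonnet shows that every component of $\Sigma$ is a sphere. If $n\ge4$, the conformal Laplacian of $\Sigma$ is positive, because $4(n-2)/(n-3)\ge2$. In both cases every component admits positive scalar curvature. But $j_*[\Sigma]=[S]$, so some component maps to the torus $S$ with nonzero degree. This contradicts (b).

### Step 3. The metric is Einstein

On $W$, put $q=R_g+n(n-1)\ge0$ and $E=\mathrm{Ric}_g+(n-1)g$. Both vanish near $\partial W$. Suppose that $E\not\equiv0$, and set

$$(\chi,\gamma)=\begin{cases}(q,\ 0)&\text{if }q\not\equiv0,\\ (|E|^2,\ -E)&\text{if }q\equiv0.\end{cases}$$

In both cases $\chi\ge0$ and $\chi\not\equiv0$.

The linearization of scalar curvature is $DR(\gamma)=-\Delta\operatorname{tr}\gamma+\operatorname{div}\operatorname{div}\gamma-\langle\mathrm{Ric},\gamma\rangle$. If $q\equiv0$, then $E$ is trace free and divergence free, so $DR(-E)=|E|^2$. Thus in both cases $DR(\gamma)=\chi$ on the set $\{q=0\}$.

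For a constant $\delta$, solve the Dirichlet problem

$$(n-1)(-\Delta u+nu)=\delta-\chi\quad\text{in }W,\qquad u=0\quad\text{on }\partial W.$$

When $\delta=0$, the strong maximum principle and Hopf's lemma [8, §3.2] give $u<0$ in the interior and $\partial_\nu u>0$ on $\partial W$. The solution depends affinely on $\delta$, so we can fix $\delta>0$ for which $\partial_\nu u>0$ still holds.

Let $g_t=(1+tu)g+t\gamma$. On $\{q=0\}$,

$$\frac{d}{dt}\Big|_{t=0}R_{g_t}=(n-1)(-\Delta u+nu)+\chi=\delta>0.$$

Since $q\ge0$ and $W$ is compact, $R_{g_t}>-n(n-1)$ everywhere for small $t>0$. On the boundary,

$$H_{g_t}=H_g+\tfrac{n-1}2\,t\,\partial_\nu u>H_g.$$

This contradicts Step 2. Hence $E=0$ on $W$, and therefore on $M$.

### Step 4. The isometry

The manifold $M$ is connected and is hyperbolic on an open set. By (c), it has constant curvature $-1$ everywhere.

The preimage $\widetilde N\subset\mathbb H^n$ of $N$ is connected, because $d\ge1$. The local isometry $\widetilde N\to M$ induced by $F$ agrees near one point with a Riemannian covering $\Pi:\mathbb H^n\to M$, and so agrees with $\Pi$ on all of $\widetilde N$. For each translation $v\in\Lambda$, we have $\Pi\circ v=\Pi$ on $\widetilde N$, and hence on $\mathbb H^n$.

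So $\Pi$ descends to a Riemannian covering $Z\to M$ that equals $F$ on $N$. A point of $M$ outside the compact image of $P\times T$ has exactly one preimage. The covering therefore has one sheet and is an isometry. ∎
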